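\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newcommand{\dd}{{\rm d}}
\numberwithin{equation}{section}

\title{\bf A minimum principle and the Markov sequence problem for Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Gasper's theorem on Markov sequences for Jacobi polynomials from the Jacobi differential equation and the beta integral. An integration by parts in one variable shows that every finite sum $\sum c_nP_n(x)P_n(y)$ takes its minimum on the boundary of the square $[-1,1]^2$, where its sign can be read off. No kernel, multiple integral or auxiliary space is needed.
\end{abstract}

\centerline{Mathematics Subject Classification Numbers: 33C45, 35B50, 43A62}

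\section{Introduction}

\subsection{Markov sequences and the theorems of Bochner and Gasper}

Let $\mu$ be the probability measure on $[-1,1]$ with density proportional to $(1-x)^\alpha(1+x)^\beta$. Its orthonormal polynomials $p_n$ are the Jacobi polynomials, and we write $P_n=p_n/p_n(1)$. A bounded operator $K$ on $L^2(\mu)$ is {\em Markov} if $K1=1$ and $Kf\ge0$ whenever $f\ge0$. We call $\{\lambda_n\}_{n\ge0}$ a {\em Markov sequence} if some self adjoint Markov operator satisfies $Kp_n=\lambda_np_n$ for all $n$. These sequences form a convex set, which was determined by Bochner \cite{B} for $\alpha=\beta$ and by Gasper \cite{G1,G2} in the following generality.

\begin{thm}[\bf Gasper]\label{main}
Let $\alpha\ge\beta\ge-1/2$. Then $\{\lambda_n\}_{n\ge0}$ is a Markov sequence if and only if
\begin{equation}\label{rep}
\lambda_n=\int_{-1}^1P_n(y)\,\dd\nu(y)\qquad\text{for all }n\ge0
\end{equation}
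for some Borel probability measure $\nu$ on $[-1,1]$. The measure $\nu$ is unique, and the extreme Markov sequences are exactly the sequences $\{P_n(y)\}_{n\ge0}$ with $y\in[-1,1]$.
\end{thm}

This is Theorem 1.2 of Carlen, Geronimo and Loss \cite{CGL}, together with the case $\alpha=\beta=-1/2$. The simplest proofs we know of are the one in \cite{CGL} and its reworking by Bakry and Mbarki \cite{BM}. Both construct the extreme Markov operators, one by an explicit double integral and the other from a model in higher dimension. We shall see that their positivity can be proved without any such construction.

The only fact about Jacobi polynomials that we quote is their differential equation \cite[Theorem 4.2.1]{Sz}:
\begin{equation}\label{ode}
(1-x^2)p_n''+\big(\beta-\alpha-(\alpha+\beta+2)x\big)p_n'=-\kappa_np_n\ ,\qquad
\kappa_n=n(n+\alpha+\beta+1)\ .
\end{equation}
If $p_n(x)=\sum_k a_k\big(\frac{1-x}2\big)^k$, then (\ref{ode}) says that $(k+1)(k+\alpha+1)a_{k+1}=(\kappa_k-\kappa_n)a_k$. In particular $p_n(1)=a_0\ne0$. Replacing $x$ by $-x$ in (\ref{ode}) exchanges $\alpha$ and $\beta$ and leaves the $\kappa_k$ alone. This gives the two familiar expansions
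\begin{equation}\label{series}
P_n(x)=\sum_{k=0}^n\frac{b_{n,k}}{(\alpha+1)_k}\Big(\frac{1-x}2\Big)^k
=P_n(-1)\sum_{k=0}^n\frac{b_{n,k}}{(\beta+1)_k}\Big(\frac{1+x}2\Big)^k\ ,
\end{equation}
where $b_{n,k}=\frac1{k!}\prod_{j=0}^{k-1}(\kappa_j-\kappa_n)$ and $(a)_k=a(a+1)\cdots(a+k-1)$.

\subsection{Reduction to a positivity statement}

To a real polynomial $f=\sum c_nP_n$ we attach the symmetric polynomial
$$U_f(x,y)=\sum c_nP_n(x)P_n(y)\ ,\qquad\text{so that}\qquad U_f(x,1)=f(x)\ .$$
Everything rests on the implication
\begin{equation}\label{pos}
f\ge0\ \text{ on }[-1,1]\quad\Longrightarrow\quad U_f\ge0\ \text{ on }[-1,1]^2\ .
\end{equation}
The reduction to (\ref{pos}) is standard; compare \cite{BH,CGL}. We give it in a form that involves only finite sums.

\begin{prop}\label{red}
If (\ref{pos}) holds for all polynomials $f$, then the conclusions of Theorem~\ref{main} hold.
\end{prop}

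\noindent{\bf Proof:}
Let $K$ be a Markov operator with $KP_n=\lambda_nP_n$. If $f$ is a polynomial with $f\ge0$ on $[-1,1]$, then the polynomial $Kf$ is nonnegative almost everywhere on $[-1,1]$, and hence at $1$. Thus $f\mapsto(Kf)(1)$ is a positive linear functional on polynomials that sends $1$ to $1$. By the theorems of Weierstrass and Riesz, it is integration against a unique probability measure $\nu$. Taking $f=P_n$ gives (\ref{rep}). Since the $P_n$ span the polynomials, no other measure satisfies (\ref{rep}).

Conversely, define $\lambda_n$ by (\ref{rep}). Let $M=\max_{[-1,1]}|P_n|$. Applying (\ref{pos}) to $f=M-P_n$ and setting $y=x$, we get $M^2\le M$. Hence $|\lambda_n|\le1$, and $Kp_n=\lambda_np_n$ defines a self adjoint contraction with $K1=1$. For a polynomial $f\ge0$,
$$Kf(x)=\int_{-1}^1U_f(x,y)\,\dd\nu(y)\ge0\ .$$
Such polynomials are dense among the nonnegative elements of $L^2(\mu)$, so $K$ is Markov.

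We have shown that (\ref{rep}) is an affine bijection from the probability measures onto the Markov sequences. The extreme points therefore correspond to the Dirac masses. \qed

\subsection{A minimum principle and a proof of Bochner's theorem}

Set $x=\cos\theta$ with $0\le\theta\le\pi$, and let
$$F_n(\theta)=P_n(\cos\theta)\ ,\qquad A(\theta)=\sin^{2\alpha+1}(\theta/2)\,\cos^{2\beta+1}(\theta/2)\ .$$
For $\alpha,\beta\ge-1/2$, the weight $A$ is continuous on $[0,\pi]$. On $(0,\pi)$ it is smooth, positive and {\em log-concave}, since
$$q(\theta):=\frac{A'(\theta)}{A(\theta)}=\big(\alpha+\tfrac12\big)\cot\frac\theta2-\big(\beta+\tfrac12\big)\tan\frac\theta2$$
is nonincreasing. Because $q(\theta)\sin\theta=\alpha-\beta+(\alpha+\beta+1)\cos\theta$, equation (\ref{ode}) becomes the first of the relations
\begin{equation}\label{sl}
(AF_n')'=-\kappa_nAF_n\ \text{ on }(0,\pi)\ ,\qquad F_n'(0)=F_n'(\pi)=0\ .
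\end{equation}
The second is clear from the definition of $F_n$. Note also that $F_0=1$ and that $\kappa_n>0$ for $n\ge1$.

\begin{lm}[\bf Minimum principle]\label{min}
Let $\alpha,\beta\ge-1/2$. Every finite sum
$$u(\theta,\phi)=\sum c_nF_n(\theta)F_n(\phi)$$
with real coefficients attains its minimum over the square $S=[0,\pi]^2$ at a point of the boundary $\partial S$.
\end{lm}

\noindent{\bf Proof:}
Define
$$w(\theta,\phi)=A(\theta)A(\phi)\ ,\qquad
v(\theta,\phi)=-\sum_{n\ge1}\frac{c_n}{\kappa_n}\,(AF_n')(\theta)\,(AF_n')(\phi)\ .$$
By (\ref{sl}), the continuous function $v$ vanishes on $\partial S$, and inside $S$
\begin{equation}\label{conj}
v_\theta=w\,u_\phi\ ,\qquad v_\phi=w\,u_\theta\ .
\end{equation}

Suppose that the lemma fails. After changing $c_0$, we may assume that $u\ge0$ on $S$, that $u>0$ on $\partial S$, and that $u(\theta_0,\phi_0)=0$ at an interior point. Fix $\sigma=\pm1$. We leave $(\theta_0,\phi_0)$ along the line of slope $\sigma$, in a direction in which $w$ does not increase. That is, we choose $\varepsilon=\pm1$ with $\varepsilon\big(q(\theta_0)+\sigma q(\phi_0)\big)\le0$, and follow the segment
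$$t\mapsto(\theta_0+\varepsilon t,\ \phi_0+\varepsilon\sigma t)\ ,\qquad0\le t\le T\ ,$$
until it first meets $\partial S$. Regard $u$, $v$ and $w$ as functions of $t$, and write a dot for $\dd/\dd t$. The function
$$\dot w/w=\varepsilon\,q(\theta_0+\varepsilon t)+\varepsilon\sigma\,q(\phi_0+\varepsilon\sigma t)$$
is nonpositive at $t=0$ and nonincreasing in $t$. Hence $\dot w\le0$ on all of $[0,T)$.

By (\ref{conj}), $\dot v=w(\varepsilon u_\phi+\varepsilon\sigma u_\theta)=\sigma w\dot u$. Since $v(T)=0$ and $u(0)=0$, integration by parts gives
\begin{equation}\label{key}
-\sigma\,v(\theta_0,\phi_0)=\int_0^Tw\dot u\,\dd t=w(T)u(T)+\int_0^T(-\dot w)\,u\,\dd t\ .
\end{equation}
The right side is strictly positive. Indeed, $u\ge0$ throughout, and $u\ge c>0$ on some interval $[\tau,T]$ with $0<\tau<T$, so the right side is at least
$$c\,w(T)+c\big(w(\tau)-w(T)\big)=c\,w(\tau)>0\ .$$
Thus $-\sigma\,v(\theta_0,\phi_0)>0$ both for $\sigma=1$ and for $\sigma=-1$, which is absurd. \qed

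\medskip
In the original variables, the lemma says that $U_f$ takes its minimum on the boundary of $[-1,1]^2$. Since $U_f$ is symmetric and $U_f(x,1)=f(x)$, the implication (\ref{pos}) is reduced to checking that $U_f(x,-1)\ge0$.

\medskip
\noindent{\bf Proof of Theorem~\ref{main} for $\alpha=\beta$:}
By (\ref{series}), $P_n(x)P_n(-1)=P_n(-x)$. Hence $U_f(x,-1)=f(-x)\ge0$ when $f\ge0$. Lemma~\ref{min} gives (\ref{pos}), and Proposition~\ref{red} applies. \qed

\subsection{Gasper's theorem}

For $\alpha>\beta$, the reflection $x\mapsto-x$ is replaced by an average.

\medskip
\noindent{\bf Proof of Theorem~\ref{main} for $\alpha>\beta$:}
Let $\rho$ be the probability measure on $[0,1]$ with density proportional to $s^\beta(1-s)^{\alpha-\beta-1}$. By the beta integral,
$$\int_0^1s^k\,\dd\rho(s)=\frac{(\beta+1)_k}{(\alpha+1)_k}\ .$$
Evaluate the second expansion in (\ref{series}) at the point $-1+s(1-x)$, and integrate in $s$. The result is $P_n(-1)$ times the first expansion:
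\begin{equation}\label{edge}
\int_0^1P_n\big(-1+s(1-x)\big)\,\dd\rho(s)
=P_n(-1)\sum_{k=0}^n\frac{b_{n,k}}{(\alpha+1)_k}\Big(\frac{1-x}2\Big)^k=P_n(-1)P_n(x)\ .
\end{equation}
For $x\in[-1,1]$ and $s\in[0,1]$, the point $-1+s(1-x)$ lies in $[-1,1]$. Therefore, when $f\ge0$,
$$U_f(x,-1)=\int_0^1f\big(-1+s(1-x)\big)\,\dd\rho(s)\ge0\ .$$
Again Lemma~\ref{min} gives (\ref{pos}), and Proposition~\ref{red} applies. \qed

\medskip
The proof is now complete. Section~\ref{hyp} comments on the hypotheses, and Section~\ref{hist} describes the earlier work and what we have taken from it.

\section{The role of the hypotheses}\label{hyp}

The two conditions in Theorem~\ref{main} enter separately. The condition $\alpha\ge\beta$ is used only on the side $y=-1$ of the square. It cannot be dropped, since $P_1(-1)=-(\beta+1)/(\alpha+1)$ and the terms of a Markov sequence lie in $[-1,1]$.

The condition $\alpha,\beta\ge-1/2$ is used only in Lemma~\ref{min}, where it makes $A$ continuous and log-concave. Gasper \cite{G2} also treats $-1<\beta<-1/2$ with $\alpha+\beta\ge0$. That range lies outside the theorem of \cite{CGL}, and our lemma does not cover it.

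The proof of Lemma~\ref{min} applies word for word to the Neumann eigenfunctions (\ref{sl}) of any smooth, positive, log-concave weight $A$ on $[0,\pi]$, normalized by $F_n(0)=1$. For every such weight, then, the analog of (\ref{pos}) holds if and only if the single map $F_n\mapsto F_n(\pi)F_n$ preserves positivity of finite sums. When $A(\pi-\theta)=A(\theta)$, this map is the reflection $\theta\mapsto\pi-\theta$, and one recovers the positivity in the theorem of Achour and Trim\`eche \cite{AT,BH}.

\section{Historical remarks}\label{hist}

By the theorems of Weierstrass and Riesz, (\ref{pos}) is equivalent to a {\em product formula} $P_n(x)P_n(y)=\int P_n\,\dd\mu_{x,y}$ with probability measures $\mu_{x,y}$ independent of $n$. For $\alpha=\beta$ this formula is Gegenbauer's. Gasper \cite{G1,G2} found the measures in general by evaluating integrals of products of three Bessel functions. Koornwinder \cite{K} obtained them as a double integral, by way of a Laplace type representation of $P_n$.

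Carlen, Geronimo and Loss \cite{CGL} start from that double integral and show that it defines an operator which preserves polynomial degree and is self adjoint. The last point takes three changes of variables in a triple integral. Bakry and Zribi \cite{BZ} recast the method as the search for a larger space, with an extra symmetry, that projects onto the given one. Bakry and Mbarki \cite{BM} used this scheme and diffusion operators with polynomial eigenvectors to simplify the proof of Gasper's theorem. The explicit approach yields a formula for $\mu_{x,y}$, and ours does not. Theorem~\ref{main}, however, needs no such formula. The one piece of it that we use is (\ref{edge}), which is a known special case of Bateman's fractional integral; see \cite{AF}.

Our argument belongs to another line of work, which studies the wave equation $(wu_\theta)_\theta=(wu_\phi)_\phi$ underlying (\ref{conj}). Positivity of its solutions has long been proved by integrating by parts along characteristics, as in (\ref{key}), and we claim no novelty for that device. It goes back to Weinberger's maximum principle \cite{W}, and was applied to product formulas on the half line by Levitan, Ch\'ebli and Zeuner; see the account in \cite{SGY}. For compact intervals, see Achour and Trim\`eche \cite{AT} and Connett, Markett and Schwartz \cite{CMS}. The closest work to ours is that of Bakry and Huet \cite{BH}. They give a full proof of the Achour--Trim\`eche theorem for symmetric log-concave weights and relax the symmetry in several ways, but report that they did not succeed in reaching Gasper's theorem by this route.

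The classical argument draws both characteristics from a point back toward the initial side $\phi=0$, and needs $w$ to be nonincreasing along both. For $\beta>-1/2$ this fails near the corner $(\pi,\pi)$. A symmetric weight lets one avoid that region by reflection, but a general Jacobi weight does not. What is new here, to our knowledge, is to let $w$ choose the direction on each characteristic, so that the segment may end on any side of the square. Log-concavity alone then gives a minimum principle on the whole square. The only price is to check the side $\phi=\pi$, and (\ref{edge}) does this.

\begin{thebibliography}{99}

\bibitem{AT} A.~Achour and K.~Trim\`eche, Op\'erateurs de translation g\'en\'eralis\'ee associ\'es \`a un op\'erateur diff\'erentiel singulier sur un intervalle born\'e, {\em C. R. Acad. Sci. Paris S\'er. A--B} {\bf 288} (1979), A399--A402.

\bibitem{AF} R.~Askey and J.~Fitch, Integral representations for Jacobi polynomials and some applications, {\em J. Math. Anal. Appl.} {\bf 26} (1969), 411--437.

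\bibitem{BH} D.~Bakry and N.~Huet, The hypergroup property and representation of Markov kernels, {\em S\'eminaire de Probabilit\'es XLI}, Lecture Notes in Math. {\bf 1934}, Springer, 2008, 295--347; arXiv:math/0601605.

\bibitem{BM} D.~Bakry and L.~Mbarki, The Markov sequence problem for the Jacobi polynomials and on the simplex, {\em Tunisian J. Math.} {\bf 2} (2020), 535--566.

\bibitem{BZ} D.~Bakry and O.~Zribi, Hypergroup properties for the deltoid model, {\em Rev. Mat. Iberoam.} {\bf 33} (2017), 195--218.

\bibitem{B} S.~Bochner, Positive zonal functions on spheres, {\em Proc. Nat. Acad. Sci. U.S.A.} {\bf 40} (1954), 1141--1147.

\bibitem{CGL} E.~A.~Carlen, J.~S.~Geronimo and M.~Loss, On the Markov sequence problem for Jacobi polynomials, {\em Adv. Math.} {\bf 226} (2011), 3426--3466; arXiv:0805.1046.

\bibitem{CMS} W.~C.~Connett, C.~Markett and A.~L.~Schwartz, Convolution and hypergroup structures associated with a class of Sturm--Liouville systems, {\em Trans. Amer. Math. Soc.} {\bf 332} (1992), 365--390.

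\bibitem{G1} G.~Gasper, Positivity and the convolution structure for Jacobi series, {\em Ann. of Math.} {\bf 93} (1971), 112--118.

\bibitem{G2} G.~Gasper, Banach algebras for Jacobi series and positivity of a kernel, {\em Ann. of Math.} {\bf 95} (1972), 261--280.

\bibitem{K} T.~H.~Koornwinder, Jacobi polynomials, II. An analytic proof of the product formula, {\em SIAM J. Math. Anal.} {\bf 5} (1974), 125--137.

\bibitem{SGY} R.~Sousa, M.~Guerra and S.~Yakubovich, The hyperbolic maximum principle approach to the construction of generalized convolutions, arXiv:1901.10357.

\bibitem{Sz} G.~Szeg\H{o}, {\em Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

\bibitem{W} H.~F.~Weinberger, A maximum property of Cauchy's problem, {\em Ann. of Math.} {\bf 64} (1956), 505--513.

\end{thebibliography}

\end{document}
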